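\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{assumpt}{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\pat}{\mathfrak{p}}
\newcommand{\mass}{\mathbf{m}}
\newcommand{\mbar}{\overline{\mathbf{m}}}
\newcommand{\entropy}{\mathrm{H}}
\newcommand{\tent}{t_{\mathrm{ent}}}
\newcommand{\win}{\mathbf{w}_n}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\pconv}{\xrightarrow{\ \p\ }}

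\begin{document}

\title[A short proof of cutoff on the Chung--Lu digraph]{A short proof of mixing cutoff\\ on the Chung--Lu digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi and Passuello proved that the simple random walk on a Chung--Lu digraph with logarithmic degrees has a cutoff at the entropic time, uniformly in the starting vertex, and that the cutoff profile is Gaussian. We give a short and elementary proof of both results. A second moment computation over self-avoiding paths handles a typical starting vertex. A Chernoff bound on the out-edges of a single vertex then handles all starting vertices at once. No exploration of neighbourhoods, martingale or high moment is needed. The argument requires only a second moment of the in-weights, and gives the Gaussian profile as soon as the width of the window diverges.
\end{abstract}

\maketitle

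\section{Introduction}

Random walks on random graphs are a basic model for diffusion on large networks. They often display a \emph{cutoff}: the distance to equilibrium stays near $1$ up to a critical time, and then falls to $0$ within a much shorter period. We refer to \cite{LP} for background. Cutoff was established by E.~Lubetzky and A.~Sly \cite{LS} on random regular graphs. On directed graphs the walk is not reversible and its invariant law has no closed form. C.~Bordenave, P.~Caputo and J.~Salez \cite{BCS18,BCS19} developed an \emph{entropic method} for this situation, which was extended to heavy-tailed in-degrees in \cite{CCPQ}.

A.~Bianchi and G.~Passuello \cite{BP} carried this method over to the \emph{Chung--Lu digraph} with degrees of order $\log n$. They obtained a cutoff at a time of order $\log n/\log\log n$, together with a Gaussian profile. Their proof controls the tree excess of out-neighbourhoods and the size of in-neighbourhoods, and derives a quenched law of large numbers from $\log^2 n$ annealed walks. It then grows a tree of likely paths, bounds the discarded mass by a martingale inequality, and glues that tree to an in-neighbourhood. The same method was later adapted to directed block models \cite{BPQ}. For much larger degrees and bounded weights, the eigenvalues of the walk are studied in \cite{HP}. We know of no other proof of the theorems of \cite{BP}.

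In the present work we show that these constructions can be avoided, because the degrees are much larger than the mixing time. Apart from standard inequalities and basic facts on finite Markov chains, we use only the Lindeberg central limit theorem, and that only for the profile.

\subsection{Graph setting}

Let $(w_x^+)_{x\in[n]}$ and $(w_x^-)_{x\in[n]}$ be positive weights on $[n]=\{1,\dots,n\}$, with a common sum $\w$. The Chung--Lu digraph $G$ has no loops, and its edge indicators $A_{xy}=\one_{\{x\to y\}}$, $x\ne y$, are independent Bernoulli variables with means
\[
p_{xy}=w_x^+w_y^-\frac{\log n}{n}\wedge 1 .
\]
We write $D_x=\sum_y A_{xy}$ for the out-degree of $x$, and set
\[
L:=\log n,\qquad \mu(x):=\frac{w_x^-}{\w},\qquad d_x:=w_x^+\,\frac{\w}{n}\,L .
\]
The probability measure $\mu$ is the \emph{in-degree distribution}, denoted by $\mu_{\mathrm{in}}$ in \cite{BP}. Throughout, $V,V_1,V_2,\dots$ are independent vertices with law $\mu$, independent of $G$.

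Limits are taken as $n\to\infty$, and $n$ is always assumed large. Error terms are uniform in the vertices and paths involved. An event holds \emph{w.h.p.} if its probability tends to $1$, and $o_\p(1)$ denotes a quantity that tends to $0$ in probability.

\subsection{Simple random walk on the Chung--Lu digraph}

The walk has transition matrix
\[
P(x,y):=\frac{A_{xy}}{D_x\vee1}.
\]
The rows of $P$ are independent. The matrix is always substochastic, and it is stochastic if no out-degree vanishes. We write $\mu(f)=\sum_x\mu(x)f(x)$ and $Pf(x)=\sum_yP(x,y)f(y)$. The total variation distance between probability measures is $\tv{\nu-\nu'}=\sum_y[\nu(y)-\nu'(y)]^+$, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the usual norms on $\mathbb R^n$. Times are rounded down, and negative times are read as $0$.

\subsection{Assumptions and main results}

\begin{assumpt}
There are constants $M_1\ge M_0>1$ and $M_2>0$ such that, for all $n$,
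\begin{equation}\label{ass}
M_0\le w_x^+\le M_1\quad\text{for all }x\in[n],\qquad\text{and}\qquad \sum_{x\in[n]}(w_x^-)^2\le M_2\,n .
\end{equation}
\end{assumpt}

In \cite{BP} the second condition is imposed with an exponent $2+\eta$, $\eta>0$. That condition implies ours, since $u^2\le1+u^{2+\eta}$. From $M_0n\le\w\le M_1n$ we get
\begin{equation}\label{basic}
L\le M_0^2L\le d_x\le M_1^2L,\qquad \mu_{\max}^2\le\|\mu\|_2^2\le\frac{M_2}{n},
\end{equation}
where $\mu_{\max}=\max_x\mu(x)$. In particular $p_{xy}=d_x\,\mu(y)=o(1)$ for $x\ne y$.

As in \cite{BP}, the \emph{entropy}, the corresponding variance, the \emph{entropic time} and the \emph{window} are
\[
\entropy:=\E[\log(D_V\vee1)],\quad \sigma^2:=\operatorname{Var}(\log(D_V\vee1)),\quad
\tent:=\frac{\log n}{\entropy},\quad \win:=\frac{\sigma}{\entropy}\sqrt{\tent}.
\]

\begin{prop}\label{prop-entropy}
Let $h$ and $s$ be the mean and the standard deviation of $\log d_V$. Then $\entropy=h+O(1/L)$ and $\sigma=s+O(L^{-1/2})$. In particular $\entropy=\log\log n+O(1)$, $\sigma=O(1)$ and $\tent=o(L)$.
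\end{prop}

\begin{theorem}[Cutoff]\label{thm-main}
Assume \eqref{ass}. W.h.p.\ the walk has a unique invariant law $\pi$, and $\tv{\pi-\mu}\pconv0$. Moreover, for every $\beta>0$,
\begin{align}
\min_{x\in[n]}\tv{P^{(1-\beta)\tent}(x,\cdot)-\pi}&\pconv1,\label{main1}\\
\max_{x\in[n]}\tv{P^{(1+\beta)\tent}(x,\cdot)-\pi}&\pconv0.\label{main2}
\end{align}
\end{theorem}

\begin{theorem}[Cutoff window]\label{thm-window}
Assume \eqref{ass} and $\win\to\infty$. If $t_\lambda=\tent+\lambda\win+o(\win)$ for a fixed $\lambda\in\mathbb R$, then
\[
\max_{x\in[n]}\left|\tv{P^{t_\lambda}(x,\cdot)-\pi}-\frac1{\sqrt{2\pi}}\int_\lambda^\infty e^{-u^2/2}\,du\right|\pconv0 .
\]
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{BP}. The non-degeneracy condition imposed there for the window is $\sigma^2\gg(\log L)^{2+a}/L^{a}$ for some $a\in(0,1)$, and it gives $\win^2\gg(L/\log L)^{1-a}\to\infty$. Note also that the in-weights may be arbitrarily small, so that $G$ need not be strongly connected. The uniqueness of $\pi$ will come out of the proof.
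\end{remark}

\section{Proof outline and main ingredients}

\subsection{General strategy}

We compare $P^t(x,\cdot)$ directly with the deterministic measure $\mu$, in two steps.

\emph{A fixed starting point} (Proposition~\ref{prop-L2}). We keep only the self-avoiding paths in $P^t(x,\cdot)$ and compute the mean square distance to $\mu$. Moments factorize over the rows of $P$, and each row produces a relative error $O(1/L)$. Since $t=o(L)$, the accumulated error vanishes.

\emph{All starting points} (Lemma~\ref{lem-all}). The first step shows that the bad starting points have $\mu$-measure $o_\p(1)$. This remains true when the out-edges of any one vertex $x$ are deleted, and after the deletion the bad set is independent of those edges. Since $d_x\ge M_0^2\log n$, the probability that a fixed fraction of them lead to the bad set is $o(1/n)$. One additional step of the walk is therefore enough for every $x$.

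The lower bound \eqref{main1} only requires counting the vertices that the walk can reach. Both steps above depend on the degrees being logarithmic, so they do not replace the entropic method for bounded degrees.

Several ingredients are borrowed. Discarding paths of large mass, comparing the trajectory with i.i.d.\ samples of $\mu$, and obtaining uniqueness of $\pi$ from a proxy all come from \cite{BCS18,BCS19}. Averaging an $\ell^2$ distance over the environment is the method of Dou and Hildebrand \cite{DH}, which Hildebrand \cite{Hil} applied to undirected random graphs of polylogarithmic degree. Hermon and Olesker-Taylor \cite{HOT} combine it with a restriction to typical trajectories. The second step is a leave-one-out argument, similar in spirit to the passage from almost exact to exact recovery in block models \cite{MNS}. For the Erd\H{o}s--R\'enyi digraph, pointwise asymptotics of $\pi$ are due to Cooper and Frieze \cite{CF}.

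\subsection{Simple paths and light paths}

In Sections 2--4, $t=t(n)$ is an integer with $2\le t=o(L)$. A \emph{path} is any sequence $\pat=(x_0,\dots,x_t)\in[n]^{t+1}$, whether or not its \emph{steps} $(x_{i-1},x_i)$ are edges of $G$. We define its mass and a deterministic counterpart by
\[
\mass(\pat):=\prod_{i=1}^tP(x_{i-1},x_i),\qquad \mbar(\pat):=\prod_{i=1}^t\mu(x_i),
\]
and extend both additively to sets of paths. On the paths that start at $x$, $\mbar$ is the law of $(x,V_1,\dots,V_t)$.

\begin{de}
A path is \emph{simple} if its vertices are distinct, except that $x_t=x_0$ is allowed. It is \emph{light} if $d_{x_1}\cdots d_{x_{t-1}}\ge n$.
\end{de}

By a union bound, for all $x,y\in[n]$,
\begin{equation}\label{birthday}
\p\big((x,V_1,\dots,V_{t-1},y)\text{ is not simple}\big)\le(t+1)^2\mu_{\max}=o(1).
\end{equation}
The same random path is light with probability $1-F(t-1)$, where
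\[
F(k):=\p\big(d_{V_1}\cdots d_{V_k}<n\big).
\]
Lightness matters only inside the window. At the time considered in \eqref{main2}, every path is light.

\section{Tools}

\subsection{Out-degrees and entropy}

If $Y$ is a sum of independent Bernoulli variables and $\E[Y]=a$, then
\begin{equation}\label{gf}
\E[u^Y]\le e^{a(u-1)},\qquad u\ge0 .
\end{equation}
We have $\E[D_x]=d_x(1-\mu(x))\in[d_x-1,d_x]$. Let $C:=2M_1^2+2$. Taking $u=0$ and $u=e$ gives $\p(D_x=0)\le e\,n^{-M_0^2}$ and $\p(D_x>CL)\le n^{-2}$. Hence the event
\[
\mathcal E:=\{1\le D_x\le CL\text{ for all }x\in[n]\}
\]
holds w.h.p.

\begin{lemma}\label{lem-inverse}
Let $Y$ be a sum of independent Bernoulli variables with $\E[Y]=a\in[d_x-1,d_x]$. Then
\[
\E\Big[\frac1{Y+1}\Big]=\frac{1+O(1/L)}{d_x},\qquad \E\Big[\frac1{(Y+1)^2}\Big]\le\frac{1+O(1/L)}{d_x^2}.
\]
\end{lemma}

\begin{proof}
By the beta integral and \eqref{gf}, for $k\ge1$,
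\[
\E\Big[\frac1{(Y+1)\cdots(Y+k)}\Big]=\int_0^1\E[(1-u)^Y]\frac{u^{k-1}}{(k-1)!}\,du\le\int_0^\infty e^{-au}\frac{u^{k-1}}{(k-1)!}\,du=a^{-k}.
\]
The case $k=1$ and Jensen's inequality place $\E[1/(Y+1)]$ between $1/(a+1)$ and $1/a$. The second claim follows from
\[
\frac1{(Y+1)^2}\le\frac1{(Y+1)(Y+2)}+\frac3{(Y+1)(Y+2)(Y+3)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-entropy}]
Let $U=(D_x\vee1)/d_x$. Then $\E[U]\le1+1/L$. Since $\frac1{D_x\vee1}\le\frac1{D_x+1}+\frac2{(D_x+1)^2}$, Lemma~\ref{lem-inverse} gives $\E[1/U]\le1+O(1/L)$. The inequalities
\[
1-1/U\le\log U\le U-1,\qquad(\log U)^2\le U+1/U-2
\]
now show that $\E[\log U]$ and $\E[(\log U)^2]$ are $O(1/L)$. Averaging over $x$, the variable $\log(D_V\vee1)-\log d_V$ has mean $O(1/L)$ and standard deviation $O(L^{-1/2})$. This proves the first assertion. The rest follows from $\log d_V=\log L+O(1)$.
\end{proof}

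\subsection{Moments of the mass of a path}

For a simple path $\pat$, define the matrix
\[
K_\pat(u,v):=\mu(v)+\frac1{d_u}\one_{\{(u,v)\text{ is a step of }\pat\}}.
\]

\begin{lemma}\label{lem-moments}
For simple paths $\pat=(x_0,\dots,x_t)$ and $\pat'=(x_0',\dots,x_t')$,
\begin{align}
\E[\mass(\pat)]&=(1+o(1))\,\mbar(\pat),\label{first}\\
\E[\mass(\pat)\mass(\pat')]&\le(1+o(1))\,\mbar(\pat)\prod_{i=1}^tK_\pat(x'_{i-1},x'_i).\label{second}
\end{align}
\end{lemma}

\begin{proof}
Fix a vertex $u$ and two vertices $v,v'\ne u$, possibly equal. Let $Y$ count the out-neighbours of $u$ outside $\{v,v'\}$. It is independent of $(A_{uv},A_{uv'})$, and its mean lies in $[d_u-1,d_u]$. If $v=v'$ then $P(u,v)=A_{uv}/(Y+1)$, and in all cases $P(u,v)P(u,v')\le A_{uv}A_{uv'}/(Y+1)^2$. As $\E[A_{uv}]=d_u\mu(v)$, Lemma~\ref{lem-inverse} yields
\begin{align*}
\E[P(u,v)]&=(1+O(1/L))\,\mu(v),\\
\E[P(u,v)P(u,v')]&\le(1+O(1/L))\,\mu(v)\Big(\mu(v')+\frac{\one_{\{v=v'\}}}{d_u}\Big).
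\end{align*}
The rows of $P$ are independent, and a simple path uses each row at most once. Apply the second estimate to the rows used by both paths, and the first to the rows used by only one. The errors multiply to $(1+O(1/L))^{2t}=1+o(1)$.
\end{proof}

We will expand the product in \eqref{second}. In each resulting term, the $i$-th step of $\pat'$ is either \emph{free}, with factor $\mu(x_i')$, or \emph{copied} from $\pat$, with factor $1/d_{x'_{i-1}}$. The row sums of $K_\pat$ are at most $1+1/L$. Therefore, for every $x_0'$ and every $j\le t$,
\begin{equation}\label{copy}
\sum_{x_1',\dots,x_j'\in[n]}\bigg(\prod_{i=1}^jK_\pat(x'_{i-1},x_i')-\prod_{i=1}^j\mu(x_i')\bigg)\le\Big(1+\frac1L\Big)^t-1=o(1).
\end{equation}
In words, over the first $j$ steps the terms with only free steps have total weight $1$, and all other terms together have weight $o(1)$.

\subsection{From a typical starting point to all starting points}

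\begin{lemma}\label{lem-all}
Let $\phi=\phi_n:[0,\infty)^n\to[0,1]$ be a deterministic function such that
\begin{equation}\label{lip}
0\le\phi(\nu')-\phi(\nu)\le\|\nu-\nu'\|_1\qquad\text{whenever }\nu'\le\nu\text{ entrywise},
\end{equation}
and let $f(z):=\phi(P^t(z,\cdot))$. If $\mu(f)\pconv0$, then $\max_{x\in[n]}Pf(x)\pconv0$.
\end{lemma}

\begin{proof}
Let $Q_x$ be the matrix $P$ with row $x$ set to zero, and let $f_x(z):=\phi(Q_x^t(z,\cdot))$. The function $f_x$ is independent of the out-edges of $x$, and $f_x\ge f$. We first show that
\begin{equation}\label{delete}
\max_{x\in[n]}\mu(f_x)\pconv0 .
\end{equation}
Give each path the weight $\mu(x_0)\mass(\pat)$. These weights sum to at most $1$. By \eqref{lip}, $\mu(f_x)\le\mu(f)+W_x$, where $W_x$ is the weight of the paths that contain $x$. Let $Z\le1$ be the total product weight of the pairs of paths whose $2t+2$ vertices are all distinct. Two paths that contain $x$ do not form such a pair, so $\max_xW_x^2\le1-Z$. By \eqref{first} and the independence of rows,
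\[
\E[Z]=(1+o(1))\,\p(V_1,\dots,V_{2t+2}\text{ are distinct})=1-o(1).
\]
This proves \eqref{delete}.

Now fix $\eps>0$, and choose a constant $\theta>0$ with $M_0^2(1-3e^{-\theta\eps})>1$. If $Pf(x)\ge\eps$, then $\sum_zA_{xz}(f_x(z)-\eps)\ge0$. Suppose that $\mu(f_x)\le e^{-\theta}$. Since $e^{\theta u}\le1+e^\theta u$ on $[0,1]$, we have $\mu(e^{\theta f_x})\le2$. The exponential Markov inequality then gives
\begin{align*}
\p\big(Pf(x)\ge\eps\,\big|\,f_x\big)&\le\exp\Big(d_x\sum_{z\ne x}\mu(z)\big(e^{\theta(f_x(z)-\eps)}-1\big)\Big)\\
&\le\exp\Big(-d_x\big(1-\mu(x)-2e^{-\theta\eps}\big)\Big)=o(1/n),
\end{align*}
where the last step uses $d_x\ge M_0^2\log n$ and $\mu(x)\le e^{-\theta\eps}$. Hence
\[
\p\big(\max_xPf(x)\ge\eps\big)\le\p\big(\max_x\mu(f_x)>e^{-\theta}\big)+n\cdot o(1/n)=o(1).\qedhere
\]
\end{proof}

\section{Mass of light trajectories}

Let $R(x,y)\le P^t(x,y)$ be the total mass of the light simple paths from $x$ to $y$, and set $q:=1-F(t-1)$.

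\begin{prop}\label{prop-L2}
Uniformly in $x\in[n]$, we have $\E\,\|R(x,\cdot)-q\mu\|_1=o(1)$.
\end{prop}

\begin{proof}
By \eqref{first} and \eqref{birthday},
\begin{equation}\label{R1}
\E[R(x,y)]=(q+o(1))\,\mu(y).
\end{equation}
For the second moment, fix a light simple path $\pat=(x_0,\dots,x_t)$ with $x_0=x$. We sum the expanded product in \eqref{second} over the light simple paths $\pat'$ from $x$ to $x_t$. The vertices $x_1,\dots,x_t$ are distinct. So if the last $k$ steps of $\pat'$ are copied, they must be the last $k$ steps of $\pat$, and $x'_{t-k}=x_{t-k}$. There are four kinds of terms.
\begin{enumerate}
\item[(a)] All steps are free. These terms sum to at most $q\,\mu(x_t)$.
\item[(b)] The last step is free and some earlier step is copied. By \eqref{copy} with $j=t-1$, these terms sum to $o(1)\,\mu(x_t)$.
\item[(c)] For some $1\le k<t$, the last $k$ steps are copied and the preceding step is free. These $k+1$ steps give a factor at most $L^{-k}\mu(x_{t-k})$. By \eqref{copy}, the sum over the earlier steps is at most $2$.
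\item[(d)] All steps are copied. Then $\pat'=\pat$, and the term is $1/(d_{x_0}\cdots d_{x_{t-1}})\le1/(nL)$, because $\pat$ is light.
\end{enumerate}
Altogether,
\[
\E[\mass(\pat)R(x,x_t)]\le(1+o(1))\,\mbar(\pat)\bigg((q+o(1))\mu(x_t)+2\sum_{k=1}^{t-1}\frac{\mu(x_{t-k})}{L^k}+\frac1{nL}\bigg).
\]
We now sum over the light simple paths $\pat$ that start at $x$. Under $\mbar$ the vertices $x_1,\dots,x_t$ are i.i.d.\ with law $\mu$, so each $\mu(x_i)$ has mean $\|\mu\|_2^2=O(1/n)$. Lightness has probability $q$ and is independent of $x_t$. Thus
\[
\E\,\|R(x,\cdot)\|_2^2\le q^2\|\mu\|_2^2+o(1/n).
\]
Expanding the square and using \eqref{R1}, we get
\[
\E\,\|R(x,\cdot)-q\mu\|_2^2\le(q^2-2q^2+q^2)\|\mu\|_2^2+o(1/n)=o(1/n).
\]
The claim follows from $\|\cdot\|_1^2\le n\|\cdot\|_2^2$.
\end{proof}

\section{Proofs}

\subsection{Proof of the upper bound (Eq.~\eqref{main2} of Theorem~\ref{thm-main})}

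Let $2\le t=o(L)$ and $q=1-F(t-1)$. The function $\phi(\nu):=\sum_y[q\mu(y)-\nu(y)]^+$ satisfies \eqref{lip}. Since $R\le P^t$, we have $f(z)=\phi(P^t(z,\cdot))\le\|R(z,\cdot)-q\mu\|_1$. Proposition~\ref{prop-L2} gives $\E[\mu(f)]=o(1)$, so Lemma~\ref{lem-all} applies. On $\mathcal E$ the matrix $P$ is stochastic, and by convexity of $\phi$,
\[
\tv{P^{t+1}(x,\cdot)-\mu}\le1-q+\phi(P^{t+1}(x,\cdot))\le1-q+Pf(x).
\]
We conclude that
\begin{equation}\label{upper}
\max_{x\in[n]}\tv{P^{t+1}(x,\cdot)-\mu}\le F(t-1)+o_\p(1).
\end{equation}

Take $t+1=\lfloor(1+\beta)\tent\rfloor$. By Proposition~\ref{prop-entropy}, $L^{t-1}\ge n$, so $F(t-1)=0$. Hence the left-hand side of \eqref{upper}, which we call $\Delta$, is $o_\p(1)$. Every invariant law $\pi$ is a convex combination of the rows of $P^{t+1}$, and so satisfies $\tv{\pi-\mu}\le\Delta$. A finite chain with more than one invariant law has two with disjoint supports, which is impossible if $\Delta<1/2$. Thus $\pi$ is w.h.p.\ unique, $\tv{\pi-\mu}\pconv0$, and \eqref{main2} follows from the triangle inequality. \qed

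\subsection{Proof of the lower bound (Eq.~\eqref{main1} of Theorem~\ref{thm-main})}

By \eqref{basic} and the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\mu(S)\le\sqrt{M_2|S|/n},\qquad S\subset[n].
\end{equation}
We may assume $\beta\le1$. Let $t=\lfloor(1-\beta)\tent\rfloor$. On $\mathcal E$, the support of each $P^t(x,\cdot)$ has at most $(CL)^t\le n^{1-\beta+o(1)}$ points, so its $\mu$-measure is $o(1)$. Since $\tv{\pi-\mu}\pconv0$, this proves \eqref{main1} and completes the proof of Theorem~\ref{thm-main}. \qed

\subsection{Proof of Theorem~\ref{thm-window}: Cutoff window}

We first show that \eqref{upper} is sharp up to three steps.

\begin{prop}\label{prop-sandwich}
For $2\le t=o(L)$, simultaneously for all $x\in[n]$,
\[
F(t+2)-o_\p(1)\le\tv{P^{t+1}(x,\cdot)-\pi}\le F(t-1)+o_\p(1).
\]
\end{prop}

\begin{proof}
We may replace $\pi$ by $\mu$, and by \eqref{upper} only the lower bound remains. Let $\Gamma_z$ be the set of simple paths of length $t$ from $z$ with $d_{x_1}\cdots d_{x_{t-1}}\le n/L^3$. By \eqref{birthday} and $d_x\ge L$, we have $\mbar(\Gamma_z)\ge F(t+2)-o(1)$. Lemma~\ref{lem-moments} and \eqref{copy} give
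\[
\E[\mass(\Gamma_z)]=\mbar(\Gamma_z)+o(1),\qquad\E[\mass(\Gamma_z)^2]\le\mbar(\Gamma_z)^2+o(1),
\]
so $\E|\mass(\Gamma_z)-\mbar(\Gamma_z)|=o(1)$. Let $N_z$ be the number of paths of $\Gamma_z$ that are present in $G$. Then
\[
\E[N_z]=\sum_{\pat\in\Gamma_z}\mbar(\pat)\,d_z\,d_{x_1}\cdots d_{x_{t-1}}\le M_1^2\,n/L^2 .
\]
Set $b:=n/L^{3/2}$ and $\phi(\nu):=\big[F(t+2)-\max_{|S|\le b}\nu(S)\big]^+$, which satisfies \eqref{lip}. If $N_z\le b$, the endpoints of these $N_z$ paths form an admissible set $S$. Hence $f(z)=\phi(P^t(z,\cdot))$ satisfies
\[
\E[f(z)]\le\p(N_z>b)+\E\big[[F(t+2)-\mass(\Gamma_z)]^+\big]=o(1),
\]
and Lemma~\ref{lem-all} gives $\max_xPf(x)\pconv0$.

For each $z$, let $S_z$ maximize $P^t(z,S)$ over $|S|\le b$. Given $x$, let $S$ be the union of the sets $S_z$ over the out-neighbours $z$ of $x$. On $\mathcal E$ we have $|S|\le CLb=o(n)$, so $\mu(S)=o(1)$ by \eqref{small}, whereas
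\[
P^{t+1}(x,S)\ge\sum_zP(x,z)P^t(z,S_z)\ge F(t+2)-Pf(x).\qedhere
\]
\end{proof}

It remains to evaluate $F(k)$ for integers $k=t_\lambda+O(1)$. Since $\win\to\infty$, we have $k=\tent+(\lambda+o(1))\win$. Since $\win=O(\sqrt{\tent})$, we also have $k\sim\tent=o(L)$. Proposition~\ref{prop-entropy} then gives
\[
s\sqrt k=\sigma\sqrt k+o(1)\sim\entropy\,\win\to\infty,\qquad
kh=k\entropy+o(1)=\log n+(\lambda+o(1))\,\entropy\,\win .
\]
The variables $\log d_{V_i}-h$ are i.i.d., centred, and bounded uniformly in $n$, and the variance $s^2k$ of their sum diverges. The Lindeberg central limit theorem therefore applies, and
\[
F(k)=\p\bigg(\frac{\sum_{i=1}^k(\log d_{V_i}-h)}{s\sqrt k}<\frac{\log n-kh}{s\sqrt k}\bigg)\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^{-\lambda}e^{-u^2/2}\,du .
\]
Proposition~\ref{prop-sandwich} with $t+1=\lfloor t_\lambda\rfloor$ concludes the proof. \qed

\begin{remark}
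Proposition~\ref{prop-sandwich} needs no assumption on $\sigma$. For the Erd\H{o}s--R\'enyi digraph with edge probability $c\log n/n$, $c>1$, we have $F(k)=\one_{\{k<k_*\}}$, where $k_*=\lceil\log n/\log(c\log n)\rceil$. Uniformly in the starting point, the distance to equilibrium is then $1-o_\p(1)$ at time $k_*-2$ and $o_\p(1)$ at time $k_*+2$.
\end{remark}

\end{document}
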